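\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sij}{S_{i\to j}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ftwo}{\mathbb F_2}
\title{Information Inequalities in Boundedly Many Variables\\
Do Not Determine the Exact-Repair Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian recently determined the storage--repair-bandwidth tradeoff of
$(n,n-1,n-1)$ exact-repair regenerating codes using conditional copies, and
asked whether Shannon-type inequalities alone would suffice. We show that they
fail for every $n\ge80$. More generally, for no fixed $N$ does the tradeoff
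follow from all valid information inequalities in $N$ variables, or even from
all linear rank inequalities in $N$ variables. At all but $2^{O(N)}$ of its
corner points, we construct a set function that meets the repair constraints,
agrees with linear random variables on any $N$ groups of code variables, and
uses less bandwidth than any code. A bounded number of applications of the copy
lemma does not suffice either. Inequalities in $N$ variables also fail for
$d>k$ when $d/k$ is close to one. Each set function is the difference of two
linear codes.
\end{abstract}

\section{Introduction}\label{sec:intro}
An $(n,k,d)$ regenerating code spreads a file over $n$ nodes so that any $k$
nodes recover it and any $d$ nodes can rebuild another one from short messages.
Dimakis et al.~\cite{dimakis} found the optimal tradeoff between node size and
message size when the rebuilt node may differ from the lost one.
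Tian~\cite{tian4} proved that insisting on an identical replacement changes the
answer for $(4,3,3)$. His proof came from the linear program of
Yeung~\cite{yeung}, whose unknowns are the joint entropies of the code
variables and whose constraints are the Shannon-type inequalities. The same
framework later gave the regions with $k=d=n-1$ for
$n=5,6,7$~\cite{tian5,ct2022,tianfinite}, and ways of reducing the program
continue to be developed~\cite{jing}. The analytic bounds
in~\cite{duursma2014,mt,sasidharan} are also of Shannon type.

Tian~\cite{tian2026} has now shown that the layered codes of~\cite{layered} are
optimal for every $n$ when $k=d=n-1$. Previously this was known for general $n$
only among linear codes~\cite{linear,duursma2015}. His converse enlarges the
probability space by repeated conditional copies, the device behind the
Zhang--Yeung inequality~\cite{zy,dfz2011}. He leaves open whether the bound can
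be proved from Shannon-type inequalities alone. One may also ask whether some
list of non-Shannon inequalities in a few variables, or a few copies, would
make the linear program exact for all $n$.

We answer these questions negatively. The Shannon bound is strictly weaker than
the true region for every $n\ge80$. A converse for the whole region needs
inequalities in $\Omega(\log n)$ variables, even if it may use inequalities
that hold only for linear codes. If it uses Shannon-type inequalities together
with copies, it needs $\Omega(\log\log n)$ copy steps. The restriction on the
number of variables extends to high-rate systems with $d>k$, so it also applies
to the conjecture that cascade codes~\cite{cascade} are optimal. We do not
determine the tradeoff for $d>k$.

Our construction subtracts one linear code from another. The difference
satisfies every equality constraint of the problem, and subtracting inefficient
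layers makes its bandwidth too small. It remains to preserve the inequalities.
The layers that contribute to a given inequality fall into families that are
closed under union. Such a family either contains a layer of optimal size,
which can be added at no cost, or contains so few of the subtracted layers that
a small correction compensates for them.

Non-Shannon inequalities are known to improve on the Shannon bound for certain
networks~\cite{dfz2007,changrant} and index coding instances~\cite{sunjafar}.
Those instances were designed for the purpose, whereas the present problem is a
standard one whose answer is known. Mat\'u\v{s}~\cite{matus} showed that
infinitely many inequalities are needed in four variables, and
Kinser~\cite{kinser} showed that new linear rank inequalities appear for every
number of subspaces. The closest barrier we know of is in secret sharing.
Extending~\cite{beimelorlov}, Mart\'in, Padr\'o and Yang~\cite{mpy} proved that
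inequalities in boundedly many variables yield only polynomial lower bounds on
share size. They too use polymatroids whose small restrictions are
representable, but in that problem the true share size is unknown.

\section{Notation and Outer Bounds}\label{sec:model}
\subsection{Problem Definition and Notation}
Write $[n]=\{1,\ldots,n\}$. Throughout, $d=n-1$, and $k=d$ unless stated
otherwise. Node $i$ stores $W_i$ and sends $\sij$ for the repair of node
$j\ne i$. Let $U_j=\{\sij:i\ne j\}$ and $\bar W_J=\{W_i:i\in J\}$. We regard
the $n^2$ symbols $W_i$ and $\sij$ as labels and denote their set by $\cV$.
The file is equivalent to all the variables together and needs no label.

For a real function $h$ on subsets of $\cV$ with $h(\emptyset)=0$, put
$h(X\mid Y)=h(X\cup Y)-h(Y)$ and
$I_h(u;v\mid X)=h(u\mid X)-h(u\mid X\cup\{v\})$. We call $h$
\emph{admissible} if $h(\cV)>0$ and
\begin{equation}\label{eq:admissible}
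 h(\sij\mid W_i)=0,\qquad h(W_j\mid U_j)=0,\qquad
 h(\cV\mid\bar W_J)=0\quad\text{for }|J|=k .
\end{equation}
The entropy function of a code is admissible. Define
\[
 M=h(\cV),\qquad A=\sum_i h(W_i),\qquad B=\sum_{i\ne j}h(\sij),\qquad D=A-M .
\]
Every function we construct is invariant under permutations of the nodes. Its
normalized storage and bandwidth are therefore $\bar\alpha=A/(nM)$ and
$\bar\beta=B/(n(n-1)M)$.

\subsection{The Layered-Code Region}\label{subsec:layered}
For $1\le r\le n-1$, consider the linear functional
\begin{equation}\label{eq:phi}
 \Phi_r(h)=\frac B2+\binom r2A-\binom{r+1}2M=\frac B2-rA+\binom{r+1}2D .
\end{equation}
Tian~\cite[Theorem 1 and its proof]{tian2026} showed that $\Phi_r\ge0$ for
every $(n,n-1,n-1)$ exact-repair code. Together with $M\le(n-1)A/n$, these
inequalities describe the achievable region. Its corner points are
\begin{equation}\label{eq:corners}
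 (\bar\alpha_\ell,\bar\beta_\ell)
 =\left(\frac{\ell}{n(\ell-1)},\,\frac{\ell}{n(n-1)}\right),
 \qquad 2\le\ell\le n,
\end{equation}
and they are attained by the layered codes~\cite{layered}. The segment joining
corners $r$ and $r+1$ lies on the line $\Phi_r=0$.

\subsection{Bounds from Information Inequalities}\label{subsec:bounds}
A set function satisfies all Shannon-type inequalities, and is called a
\emph{polymatroid}, exactly when it satisfies the elemental
inequalities~\cite{yeung}
\begin{equation}\label{eq:elemental}
 h(v\mid\cV\setminus\{v\})\ge0,\qquad
 I_h(u;v\mid X)\ge0\quad\text{for distinct }u,v\notin X .
\end{equation}

An \emph{arrangement} $(V;V_1,\ldots,V_N)$ consists of a finite-dimensional
vector space over $\Ftwo$ and $N$ subspaces. We call $h$
\emph{$N$-locally linear} if, for any sets of labels $X_1,\ldots,X_N$, there
are an arrangement and a number $\lambda>0$ with
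\begin{equation}\label{eq:local}
 h\Bigl(\bigcup_{s\in\sigma}X_s\Bigr)=\lambda\dim\sum_{s\in\sigma}V_s
 \qquad\text{for all }\sigma\subseteq[N].
\end{equation}
Restricting a uniformly random linear functional on $V$ to the subspaces gives
random variables whose joint entropies are these dimensions. Hence such an $h$
obeys every linear information inequality in $N$ variables, conditional or not,
with arbitrary sets of labels substituted for the variables. It also obeys
every linear rank inequality in $N$ variables. A converse that
combines~\eqref{eq:admissible} with any number of such substitutions thus holds
for all admissible $N$-locally linear functions. For $N\ge3$ these functions
are polymatroids.

A linear program can also be strengthened by auxiliary
variables~\cite{gurpinar,farras}. Let $\cU$ be the current set of labels. A
\emph{copy step} over $X\subseteq\cU$ adds a new label $v'$ for each $v\in\cU$
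and imposes
\begin{equation}\label{eq:copy}
 h(Y')=h(Y)\ \ (Y\subseteq\cU),\qquad h(v'\mid v)=0\ \ (v\in X),\qquad
 h(\cU\cup\cU')=2h(\cU)-h(X).
\end{equation}
These relations describe a conditionally independent copy of all the variables
given $X$. Copying only some of them imposes fewer constraints. A
\emph{common-information step}, which is valid for linear codes, adds one label
$v$ with $h(v\mid X)=h(v\mid Y)=0$ and $h(v)=h(X)-h(X\mid Y)$, for chosen
$X,Y\subseteq\cU$.

\section{Main Theorems}\label{sec:main}
\begin{theorem}\label{thm:shannon}
For every $n\ge80$ there is an admissible polymatroid $h$ with $\Phi_7(h)<0$.
Hence the $(n,n-1,n-1)$ tradeoff does not follow from Shannon-type inequalities
on the code variables.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $N\ge3$ and $2^{8N}\le\ell\le n-2^{8N}$. There is an admissible
$N$-locally linear function $h$ with
\[
 \bar\alpha=\bar\alpha_\ell,\qquad \bar\beta=(1-\gamma)\bar\beta_\ell ,
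\]
where $\gamma>0$ depends only on $N$ and $\ell$. Moreover, if
$N\ge2^{c+2}-1$, then after any sequence of $c$ copy or common-information
steps, $h$ extends to a polymatroid that satisfies the constraints of all the
steps.
\end{theorem}

For fixed $N$, the number of corners that inequalities in $N$ variables can
certify is thus bounded independently of $n$. A converse for the whole region
needs $N\ge\frac18\log_2n-O(1)$, or $c\ge\log_2\log_2n-O(1)$ steps. For
comparison, the proof in~\cite{tian2026} uses $O(n^2)$ copy steps. The gaps we
obtain are numerically small, but on a fixed part of the curve they do not
vanish as $n$ grows.

The first consequence concerns systems with more helpers than data-collecting
nodes.

\begin{corollary}\label{cor:general}
For every $N\ge3$ there is $\epsilon>0$ with the following property. If
$1\le d-k+1\le\epsilon d$, then some $N$-locally linear function is admissible
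for the $(d+1,k,d)$ system and has a pair $(\bar\alpha,\bar\beta)$ outside the
achievable region.
\end{corollary}

The second gives an explicit family of unconditional entropy inequalities that
cannot be reduced to a bounded number of variables. The inequality is Tian's,
with the repair constraint moved into a penalty term.

\begin{corollary}\label{cor:unconditional}
Let $W_i$ and $\sij$ be arbitrary finite random variables, and put
$Z_i=(W_i,(\sij)_{j\ne i})$. For every $r\ge1$,
\begin{equation}\label{eq:unconditional}
 \frac12\sum_{i\ne j}H(\sij)+r\sum_jH(Z_j\mid U_j)+\binom r2\sum_iH(Z_i)
 \ \ge\ \binom{r+1}2H(Z_1,\ldots,Z_n).
\end{equation}
For $N\ge3$, $r=2^{8N}$ and $n=2r$, this inequality does not follow from the
information inequalities and linear rank inequalities in $N$ variables.
\end{corollary}

\section{Proofs}\label{sec:proof}
\subsection{Differences of Linear Codes}\label{subsec:padded}
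We describe a linear code $C$ by a binary vector space $V$ with a subspace for
each label. For a set of labels $X$, let $V_X$ be the sum of their subspaces.
The entropy function of $C$ is $X\mapsto\dim V_X$, and it is additive under
direct sums.

For $T\subseteq R\subseteq[n]$ with $|T|\ge2$, the \emph{padded layer} $L(T,R)$
has the space generated by vectors $x_i$, $i\in T$, subject to the single
relation $\sum_{i\in T}x_i=0$. A node $i\in T$ stores $x_i$ and sends $x_i$ to
every other node of $R$. All remaining labels receive the zero subspace. The
relation recovers any one $x_i$ from the others, so this code
satisfies~\eqref{eq:admissible}. It has $A=|T|$, $B=|T|(|R|-1)$ and $D=1$, and
therefore
\begin{equation}\label{eq:cost}
 \Phi_r\bigl(L(T,R)\bigr)=\frac{|T|(|R|-1)}2-r|T|+\binom{r+1}2 .
\end{equation}
We call $L(T)=L(T,T)$ a \emph{layer of size} $|T|$. For a layer of size $m$,
\eqref{eq:cost} equals $(m-r)(m-r-1)/2$.

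In both theorems we take $h=h^+-h^-$, where $h^\pm$ are the entropy functions
of two direct sums $C^\pm$ of padded layers. The
equalities~\eqref{eq:admissible} are linear, so they hold for $h$.

Write $C^-\preceq_NC^+$ if, for any $X_1,\ldots,X_N$, the arrangement
$(V^-;V^-_{X_1},\ldots,V^-_{X_N})$ is isomorphic to a direct summand of
$(V^+;V^+_{X_1},\ldots,V^+_{X_N})$. The complementary summand then
satisfies~\eqref{eq:local} with $\lambda=1$, so $h$ is $N$-locally linear.

It suffices to construct the codes for the smallest relevant number of nodes.
Given symmetric codes $C^\pm$ on $n_0\le n$ nodes, place an independent copy of
each on every $n_0$-subset of $[n]$, with the nodes outside the subset idle.
This multiplies $M$, $A$ and $B$ by $\binom n{n_0}$. It also preserves the
polymatroid property of $h$ and the relation $\preceq_N$, since both are closed
under sums.

\subsection{Proof of Theorem~\ref{thm:shannon}}\label{subsec:shannon}
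Let $n=80$, and let $C^-$ contain one copy of every layer of size $6$. Let
$C^+$ contain $\binom{80}6$ copies of every layer of size $7$ or $8$, and
$w_{|R|}$ copies of every padded layer $L(T_0,R)$ with $|T_0|=2$ and
$|R|\le4$, where
\[
 w_2=500,\qquad w_3=25,\qquad w_4=1 .
\]
Clearly $h(\cV)>0$. By~\eqref{eq:cost}, the value of $\Phi_7$ is $0$ on layers
of size $7$ or $8$, is $1$ on layers of size $6$, and is $|R|+13$ on the padded
layers just listed. Hence
\begin{align*}
 \Phi_7(h)&=\binom{80}2\left(15\cdot500+16\cdot25\cdot78+17\binom{78}2\right)
 -\binom{80}6\\
 &=283\,613\,160-300\,500\,200<0 .
\end{align*}

We now verify~\eqref{eq:elemental}. In each code every variable is a function
of the others, so the first group of inequalities holds with equality. Fix
$u$, $v$ and $X$ for the second group. The \emph{owner} of the label $W_i$ or
$\sij$ is $i$, and its \emph{indices} are $\{i\}$ or $\{i,j\}$, respectively.
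Say that a node $y$ is \emph{hidden in $R$} if $X$ contains neither $W_y$ nor
any $S_{y\to j}$ with $j\in R$. In $L(T,R)$, any $t$ of the vectors $x_i$ span
a space of dimension $\min(t,|T|-1)$. It follows that $I(u;v\mid X)$ is $0$ or
$1$. It equals $1$ exactly when the indices of $u$ and $v$ lie in $R$ and there
are distinct nodes $i,i'\in T$, both hidden in $R$, such that
\begin{enumerate}
\item[(a)] $u$ and $v$ are both owned by $i$, or
\item[(b)] $u$ and $v$ are owned by $i$ and $i'$, and no other node of $T$ is
hidden in $R$.
\end{enumerate}
Which case can occur depends only on $u$ and $v$.

If some layer of size $7$ or $8$ has $I(u;v\mid X)=1$, its $\binom{80}6$ copies
outweigh all of $C^-$. Suppose that none does. For each layer $L(T)$ of size
$6$ with value $1$, choose $i,i'$ as above and put $T_0=\{i,i'\}$. Let
$R\subseteq T$ consist of $T_0$ and the indices of $u$ and $v$. Then $|R|\le4$,
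and $L(T_0,R)$ also has value $1$. It remains to show that at most $w_{|R|}$
layers lead to the same pair $(T_0,R)$.

Let $T\ne T'$ be two such layers. Both $i$ and $i'$ are hidden in $T\cup T'$.
In case (b), every other node of $T\cup T'$ is not hidden in the one of $T,T'$
that contains it, and so is not hidden in the union. Thus $L(T\cup T')$ has
value $1$. By assumption $|T\cup T'|\ge9$, that is, $|T\cap T'|\le3$. Both sets
contain $R$, which gives three cases.
\begin{itemize}
\item If $|R|=4$, there is at most one layer.
\item If $|R|=3$, the sets $T\setminus R$ are disjoint triples, so there are at
most $\lfloor77/3\rfloor=25$.
\item If $|R|=2$, the sets $T\setminus R$ have four elements and no two share a
pair, so there are at most $\lfloor\binom{78}2/6\rfloor=500$.
\end{itemize}
Therefore $I_h(u;v\mid X)\ge0$, and $h$ is a polymatroid. Adding nodes as in
Section~\ref{subsec:padded} gives the result for all $n\ge80$. \qed

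\subsection{A Layer Seen Through \texorpdfstring{$N$}{N} Sets}\label{subsec:pieces}
For Theorem~\ref{thm:local} we compare whole arrangements instead of single
mutual informations. Fix $X_1,\ldots,X_N\subseteq\cV$. For $i\in R$, define the
\emph{type} of $i$ in $R$ by
\[
 \tau_R(i)=\{s\in[N]:\ W_i\in X_s,\ \text{or }\sij\in X_s
 \text{ for some }j\in R\setminus\{i\}\}.
\]
In $L(T,R)$, the subspace $V_{X_s}$ is spanned by the $x_i$ with
$s\in\tau_R(i)$. Types satisfy
\begin{equation}\label{eq:union}
 \tau_{R\cup R'}(i)=\tau_R(i)\cup\tau_{R'}(i)\qquad(i\in R\cap R').
\end{equation}
Choosing at most one node $j$ for each $s\in\tau_R(i)$ gives a set
$Q_R(i)\subseteq R\setminus\{i\}$ with
\begin{equation}\label{eq:support}
 |Q_R(i)|\le N,\qquad \tau_{Q_R(i)\cup\{i\}}(i)=\tau_R(i).
\end{equation}

We use two kinds of arrangements, called \emph{pieces}. For
$\tau\subseteq[N]$, the piece $F_\tau$ is one-dimensional, and its $s$-th
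subspace is nonzero exactly when $s\in\tau$. For a family $\cM$ of at least two
pairwise incomparable subsets of $[N]$, the piece $P_\cM$ is generated by
vectors $y_\tau$, $\tau\in\cM$, subject only to $\sum y_\tau=0$. Its $s$-th
subspace is spanned by the $y_\tau$ with $s\in\tau$.

\begin{lemma}\label{lem:decompose}
Let $\cM$ be the family of inclusion-minimal types $\tau_R(i)$, $i\in T$, and
let $T_0\subseteq T$ contain exactly one node of each type in $\cM$. The
arrangement of $L(T,R)$ is isomorphic to
\[
 P_\cM\oplus\bigoplus_{i\in T\setminus T_0}F_{\tau_R(i)},
\]
where the first summand is absent if $|\cM|=1$.
\end{lemma}
\begin{proof}
For $i\in T\setminus T_0$ choose $\pi(i)\in T_0$ with
$\tau_R(\pi(i))\subseteq\tau_R(i)$. For $j\in T_0$ put
$y_j=x_j+\sum_{i:\pi(i)=j}x_i$. The vectors $y_j$ and the $x_i$ with
$i\in T\setminus T_0$ generate the space, and their only relation is
$\sum_jy_j=0$. If $s\in\tau_R(j)$, then $s\in\tau_R(i)$ whenever $\pi(i)=j$.
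Hence $V_{X_s}$ is spanned by those new generators whose node has $s$ in its
type.
\end{proof}

Put $\rho=(N+1)2^N$. A \emph{core} is a pair $T_0\subseteq R$ with
$|T_0|\ge2$ and $|R|\le\rho$ for which Lemma~\ref{lem:decompose} decomposes
$L(T_0,R)$ into a single piece. This happens in two ways. Either the types
$\tau_R(i)$, $i\in T_0$, are pairwise incomparable, and the piece is a $P_\cM$.
Or $T_0=\{i,i'\}$ with $\tau_R(i')\subseteq\tau_R(i)$, and the piece is
$F_{\tau_R(i)}$.

For a core, let $\cG(T_0,R)$ be the family of all $T$ with
$R\subseteq T\subseteq[n]$ that satisfy the following conditions.
\begin{enumerate}
\item[(G1)] $\tau_T(i)=\tau_R(i)$ for all $i\in T_0$.
\item[(G2)] If the piece is $P_\cM$, then $\tau_T(y)$ contains a member of
$\cM$ for every $y\in T$.
\end{enumerate}

\begin{lemma}\label{lem:cores}
\begin{enumerate}
\item[\rm(i)] If $T\in\cG(T_0,R)$, then the piece of the core occurs in the
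decomposition of $L(T)$.
\item[\rm(ii)] The summands in the decomposition of a layer $L(T)$ can be
assigned distinct cores, so that each summand is the piece of its core and $T$
belongs to the family of that core.
\item[\rm(iii)] The family $\cG=\cG(T_0,R)$ is closed under union. If
$y\in T\in\cG$, then $T'\cup\{y\}\in\cG$ for every $T'\in\cG$ that contains
$Q_T(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the piece is $P_\cM$, then (G1) and (G2) say that the minimal types in
$T$ are exactly the members of $\cM$. If it is $F_\tau$, then by (G1) the type
$\tau$ occurs in $T$ and is either repeated or not minimal. In both cases
Lemma~\ref{lem:decompose} gives the piece.

(ii) Apply Lemma~\ref{lem:decompose} to $L(T)$. For the summand $P_\cM$, take
as $T_0$ the set of representatives of the minimal types. For the summand
indexed by $i$, take $T_0=\{i,\pi(i)\}$. These sets are distinct and have at
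most $2^N$ elements. In each case let $R$ be the union of $T_0$ and the sets
$Q_T(j)$, $j\in T_0$. Then $R\subseteq T$ and $|R|\le\rho$, and
\eqref{eq:support} gives (G1). Condition (G2) holds because every type contains
a minimal one.

(iii) Closure under union follows from~\eqref{eq:union}. For the second
statement, $T'\cup\{y\}$ lies between $T'$ and $T'\cup T$, so it satisfies
(G1). Types only grow when a node is added, so (G2) persists for the nodes of
$T'$. It holds for $y$ because
$\tau_{T'\cup\{y\}}(y)\supseteq\tau_T(y)$ by~\eqref{eq:support}.
\end{proof}

\subsection{Families That Miss the Optimal Size}\label{subsec:count}
The next lemma replaces the intersection argument of
Section~\ref{subsec:shannon}. There are $\binom nb$ sets of size $n-b$, and the
lemma shows that a family missing size $n-b+2$ contains only about $n^{b/2}$ of
them.

\begin{lemma}\label{lem:count}
Let $b\ge2$ be even, $m=n-b$, and $\cG=\cG(T_0,R)$. If $\cG$ has no member of
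size $m+2$, then it has at most
\begin{equation}\label{eq:w}
 w=n\sum_{j=0}^{b/2}\binom njN^j
\end{equation}
members of size $m$.
\end{lemma}
\begin{proof}
Call $T\in\cG$ \emph{saturated} if $T\cup\{y\}\notin\cG$ for every $y\notin T$.
A member of size $m$ is either saturated or contained in a member of size
$m+1$, and the latter is saturated by hypothesis. Since $m+1\le n$, it suffices
to show that at most $w/n$ saturated members have size at least $m$.

Let $T$ be one of them. For a set $E$ disjoint from $T$, let $T(E)$ be the
union of all members of $\cG$ that are disjoint from $E$. Then $T(E)\in\cG$ and
$T(E)\supseteq T$. Start with $E=\emptyset$. As long as $T(E)\ne T$, let $y$ be
the least element of $T(E)\setminus T$. Since $T$ is saturated,
Lemma~\ref{lem:cores}(iii) shows that $Q_{T(E)}(y)$ is not contained in $T$.
Choose $y'\in Q_{T(E)}(y)\setminus T$, add $y$ and $y'$ to $E$, and repeat.

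Each round adds two new elements of $[n]\setminus T$ to $E$. The process
therefore stops after $j\le b/2$ rounds, with $T=T(E)$. The sets $T(E)$ shrink,
so the successive elements $y$ increase. Consequently the process, and hence
$T$, can be reconstructed from the set of these $j$ elements and the position
of each $y'$ in its set $Q_{T(E)}(y)$. There are at most $\binom njN^j$
possibilities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{subsec:main}
Put $b=4(\rho+3)$ and $m=\ell-2$. We have $6Nb\le2^{4N}$ for all $N\ge3$: for
$N=3$ this reads $2520\le4096$, and the left side grows by a factor less than
$16$ when $N$ increases by one. In particular $b\le2^{8N}$. By
Section~\ref{subsec:padded} we may therefore assume that $n=m+b$, and the
resulting $\gamma$ will depend only on $N$ and $\ell$. Note that
\begin{equation}\label{eq:large}
 n\ge\ell\ge2^{8N}\ge(6Nb)^2 .
\end{equation}

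Let $C^-$ contain one copy of every layer of size $m$. Let $C^+$ contain
$K=m\binom nm$ copies of every layer of size $\ell$, and $w$ copies of every
padded layer $L(T_0,R)$ with $|R|\le\rho$, where $w$ is given by~\eqref{eq:w}.
We call the latter the \emph{corrections}. These codes do not depend on
$X_1,\ldots,X_N$.

\paragraph{Local linearity.}
We claim that $C^-\preceq_NC^+$. Fix $X_1,\ldots,X_N$ and decompose both codes
by Lemma~\ref{lem:decompose}. It suffices to show that each piece occurs in
$C^+$ at least as often as in $C^-$. The code $C^-$ has at most $K$ summands in
all, so this holds for any piece that occurs in a layer of size $\ell$.

Consider a piece that occurs in no such layer. By Lemma~\ref{lem:cores}(i), no
core with this piece has a set of size $\ell=m+2$ in its family. By
Lemma~\ref{lem:count}, each of these families has at most $w$ members of size
$m$. By Lemma~\ref{lem:cores}(ii), the piece then occurs in $C^-$ at most $w$
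times the number of these cores. Each core contributes $w$ copies of the piece
to $C^+$ through the corrections, which proves the claim.

\paragraph{Storage and bandwidth.}
We use the estimate $\sum_{j\le t}\binom njx^j\le(enx/t)^t$, valid for $x\ge1$
and $1\le t\le n$. There are at most $(2en/\rho)^\rho\le n^\rho$ pairs
$(T_0,R)$, and $w\le n(2eNn/b)^{b/2}$. Let $\nu$ be the number of corrections,
counted with multiplicity. Since $\binom nb\ge(n/b)^b$ and $\rho+3=b/4$,
\begin{equation}\label{eq:nu}
 \frac{n^2\nu}{\binom nb}\ \le\ n^{b/4}\left(\frac{2eNb}n\right)^{b/2}
 =\left(\frac{(2eNb)^2}n\right)^{b/4}\le1
\end{equation}
by~\eqref{eq:large}.

By~\eqref{eq:cost}, $\Phi_{\ell-1}$ equals $0$ on layers of size $\ell-1$ or
$\ell$, and $1$ on layers of size $m$. On a correction it is at most
$\binom\ell2<n^2/2$, because $|R|\le\rho\le\ell$. The functional $A-\ell D$
equals $|T|-\ell$ on $L(T,R)$. The code $C^-$ has $\binom nb$ layers, so
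\eqref{eq:nu} gives
\[
 \Phi_{\ell-1}(h)\le\frac{n^2\nu}2-\binom nb<0,\qquad
 z:=A(h)-\ell D(h)\ge2\binom nb-\ell\nu>0 .
\]
Now replace $C^+$ and $C^-$ by $\binom n{\ell-1}$ copies of themselves, and add
to $C^+$ exactly $z$ copies of every layer of size $\ell-1$. This preserves
$C^-\preceq_NC^+$ and $\Phi_{\ell-1}(h)<0$, and it makes $A=\ell D$. Each
padded layer has $D=1$ and $C^+$ has more of them than $C^-$, so
$M=(\ell-1)D>0$. Thus $h$ is admissible and $\bar\alpha=\bar\alpha_\ell$.
Substituting $A=\ell D$ in~\eqref{eq:phi} gives
\begin{equation}\label{eq:gap}
 2\Phi_{\ell-1}(h)=2\Phi_\ell(h)=B-\ell M<0 .
\end{equation}
Hence $B=(1-\gamma)\ell M$ for some $\gamma>0$, which means
$\bar\beta=(1-\gamma)\bar\beta_\ell$.

\paragraph{Auxiliary variables.}
Both kinds of steps can be carried out on any assignment of subspaces to
labels. For a copy step over $X$, replace $V$ by
\[
 (V\oplus V)\big/\{(x,x):x\in V_X\},
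\]
and use the first summand for the old labels and the second for the new ones.
Then~\eqref{eq:copy} holds. For a common-information step, give the new label
the subspace $V_X\cap V_Y$. Perform each step on both $C^+$ and $C^-$. The
constraints are linear equalities, so they hold for the difference of the
extended entropy functions. This difference agrees with $h$ on the old labels.

Suppose that $C^-\preceq_{2t+1}C^+$ holds before a step. After a copy step, any
$t$ sets of labels have the form $Y_s\cup Z_s'$, where $Y_s$ and $Z_s$ are sets
of old labels. Their arrangement is obtained from that of the $2t+1$ sets
$Y_s$, $Z_s$ and $X$ by a construction that respects isomorphisms and direct
sums. After a common-information step the same is true with $t+2\le2t+1$ old
sets. In either case $C^-\preceq_tC^+$ holds after the step.

Since $N\ge2^{c+2}-1$, we have $C^-\preceq_3C^+$ after $c$ steps. The extended
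difference is then $3$-locally linear, and so it is a polymatroid. \qed

\subsection{Proofs of the Corollaries}\label{subsec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $\ell=2^{8N}$, let $\gamma$ be given by Theorem~\ref{thm:local}, and choose
$\epsilon\le1/(2\ell)$ with $\ell(\ell+1)\epsilon^2<2\gamma$. Put $n=d+1$ and
$q=n-k$. Then $1\le q\le\epsilon d$, so $n\ge2\ell$ and the theorem supplies
$h$. By symmetry, $M'=h(\bar W_J)$ is the same for all $J$ of size $k$.

The nodes in $J$, together with the $\binom q2$ messages $\sij$ for which $i<j$
and $i,j\notin J$, determine the other nodes in descending order. As $h$ is an
admissible polymatroid,
\[
 M-M'\le\binom q2\bar\beta_\ell M\le\frac{\ell\epsilon^2}2M .
\]
The function $h'=\min(h,M')$ satisfies~\eqref{eq:admissible} for the given $k$.
It is also $N$-locally linear. Indeed, extend an arrangement representing $h$
to a large field $\mathbb F_{2^s}$ and map it generically to a space of
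dimension $M'$. Each of the finitely many sums of subspaces then has its
dimension truncated at $M'$. Viewing the result over $\Ftwo$
gives~\eqref{eq:local} with $\lambda=1/s$.

Truncation does not increase $A$ or $B$, so~\eqref{eq:gap} yields
\[
 \Phi_\ell(h')\le-\frac{\gamma\ell}2M+\binom{\ell+1}2\frac{\ell\epsilon^2}2M<0 .
\]
Every $(d+1,k,d)$ code is also a $(d+1,d,d)$ code and satisfies
$\Phi_\ell\ge0$. The pair of $h'$ therefore lies outside the achievable region.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unconditional}]
The proof of~\eqref{eq:unconditional} is the argument of~\cite{tian2026} with
one extra term. Write $Z_{>i}=(Z_{i+1},\ldots,Z_n)$ and
\[
 M=H(Z_1,\ldots,Z_n),\quad A=\sum_iH(Z_i),\quad
 B^{\rm u}=\sum_{i<j}H(\sij),\quad \Delta=\sum_jH(Z_j\mid U_j).
\]
Since $Z_{>j}$ determines the messages into $j$ from later nodes,
\[
 H(Z_j\mid Z_{>j})\le H(Z_j\mid U_j)+I\bigl(Z_j;(\sij)_{i<j}\mid Z_{>j}\bigr).
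\]
Expand the last term by the chain rule with $i$ decreasing. Its $i$-th summand
is at most $H(\sij)-H(\sij\mid Z_{>i})$. Summing over $j$ gives
$\sum_{i<j}H(\sij\mid Z_{>i})\le B^{\rm u}-M+\Delta$.

Draw $Y_i$ from the conditional law of $Z_{>i}$ given $Z_i$, independently for
different $i$, and let $Y=(Y_1,\ldots,Y_n)$. Then $(Z_i,Y_i)$ has the law of
$(Z_i,Z_{>i})$, and $I(Z_1,\ldots,Z_n;Y)\le\sum_iI(Z_i;Y_i)=A-M$. With a
subscript denoting conditioning on $Y$, we obtain
\[
 A_Y\le M,\qquad M_Y\ge2M-A,\qquad B_Y^{\rm u}\le B^{\rm u}-M+\Delta,
 \qquad\Delta_Y\le\Delta .
\]
The inequality $B^{\rm u}+r\Delta+\binom r2A\ge\binom{r+1}2M$ is trivial for
$r=0$. If it holds for $r$ and all distributions, apply it given each value of
$Y$ and average. This gives
\[
 B^{\rm u}-M+(r+1)\Delta+\binom r2M\ge\binom{r+1}2(2M-A),
\]
which is the inequality for $r+1$. Averaging over the two opposite orders of
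the nodes proves~\eqref{eq:unconditional}.

For an admissible polymatroid, \eqref{eq:unconditional} reduces to
$\Phi_r\ge0$. By~\eqref{eq:gap}, the function of Theorem~\ref{thm:local} with
$\ell=r=2^{8N}$ and $n=2r$ violates it.
\end{proof}

\section{Conclusion}\label{sec:conc}
The auxiliary variables in the converse for $k=d=n-1$ cannot be removed, and
their number must grow with $n$. Adding all valid inequalities in a fixed
number of variables to the entropy linear program still leaves it inexact at
all but boundedly many corners. The program is also inexact for high-rate
systems with $d>k$.

Several quantitative questions remain. The smallest $n$ at which the Shannon
bound fails lies between $8$ and $80$. The number of copy steps needed lies
between $\Omega(\log\log n)$ and $O(n^2)$. We do not know how large the gap can
be, or whether it persists when $n>d+1$ and the program may use the variables
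of the additional nodes.

\section*{AI Assistance Disclosure}
This manuscript and its proofs were produced by an AI system, starting
from~\cite{tian2026}. They have not been independently refereed.

\end{document}
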